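\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mp}{\mathrm{Mp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}

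\begin{document}
\title[Optimal denominators and poles]{Optimal denominators and poles of mock modular forms with unary theta shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smallest denominator of a mock modular form whose shadow is the normalized unary theta function of index $N$ is $12/\gcd(12,N-1)$ in weight $\frac12$ and $6/\gcd(6,N+1)$ in weight $\frac32$. More generally, we determine which linear combinations of the unary theta functions of index $N$ are shadows of forms with integral coefficients, and we bound the poles of these forms optimally. In weight $\frac32$ the smallest denominator and the smallest pole are always attained together. This settles a problem of Jin and Jo.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Zwegers \cite{Zw}, Ramanujan's mock theta functions are holomorphic parts of harmonic Maass forms in the sense of Bruinier and Funke \cite{BF}. Their shadows, that is, the images of these Maass forms under $\xi_\kappa=2iv^\kappa\overline{\partial/\partial\bar\tau}$, are unary theta functions. Ramanujan's examples have integral coefficients, and one may ask which shadows admit a mock modular form with this property.

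For $N\ge1$ and $\nu\in\{0,1\}$, the theta function
\[
\theta_N=\theta_N(\tau;\nu):=\sum_{n\in\Z}n^\nu q^{n^2/4N}\ef_n \qquad (q=e^{2\pi i\tau},\ v=\Im\tau)
\]
takes values in $\C[\Z/2N\Z]$ and has weight $\nu+\frac12$ for the Weil representation $\rho_N$. By a \emph{lift} of a form $G$ of this weight and type we mean a mock modular form of weight $\frac32-\nu$ for $\bar\rho_N$ with shadow $G$. The \emph{denominator} of a lift is the least common denominator of all its Fourier coefficients.

Dabholkar, Murthy and Zagier \cite{DMZ} obtained lifts of $\theta_N$ from meromorphic Jacobi forms, with a denominator bound exponential in $N$. Bruinier and Schwagenscheidt \cite{BS} gave rational lifts in terms of CM values. Li and Schwagenscheidt \cite[Theorem 1.1]{LS} proved the absolute bounds $24\gcd(N,4)$ in weight $\frac12$ and $144\gcd(N,4)$ in weight $\frac32$. Recently, Jin and Jo \cite{JJ} found the exact minimum for one family of shadows of weight $\frac12$, which comes from $k$-ranks of partitions. Our first result replaces the bounds of \cite{LS} by the exact values, in the same normalization.

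\begin{thm}\label{thm:denom}
Let $N\ge1$.
\begin{enumerate}
\item The smallest denominator of a lift of $\frac1{\sqrt N}\theta_N(\tau;1)$ is $\dfrac{12}{\gcd(12,N-1)}$.
\item The smallest denominator of a lift of $\frac{\sqrt N}{2\pi}\theta_N(\tau;0)$ is $\dfrac{6}{\gcd(6,N+1)}$.
\end{enumerate}
\end{thm}

This is a special case of a classification. Put $\Theta_N:=\frac1{2\sqrt N}\theta_N$ if $\nu=1$ and $\Theta_N:=\frac{\sqrt N}{4\pi}\theta_N$ if $\nu=0$. For $d\mid N$ write $d':=N/d$ and $e=e_d:=\gcd(d,d')$, and define
\[
\Theta_{N,d}:=U_eW_{d/e}\Theta_{N/e^2}
\]
with the usual index raising and Atkin--Lehner operators (see Section \ref{sec:ops}). Then $\Theta_{N,d'}=(-1)^\nu\Theta_{N,d}$. Accordingly, let $\Dc$ be the set of divisors of $N$ with $d^2<N$ if $\nu=1$, and with $d^2\le N$ if $\nu=0$.

\begin{thm}\label{thm:class}
Let $a_d\in\C$. The form $\sum_{d\in\Dc}a_d\Theta_{N,d}$ has a lift with integral coefficients if and only if all $a_d$ are integers and
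\begin{enumerate}
\item for $\nu=1$: $\sum_d a_d(d'-d)\equiv0\pmod{24}$, and $\sum_{e_d=e}a_d$ is even for every $e$;
\item for $\nu=0$: $\sum_d a_d(d+d')/e_d\equiv0\pmod{12}$.
\end{enumerate}
\end{thm}

\begin{rmk}
For squarefree $N$, the conditions in (1) are the classical conditions for $\prod_d(\eta(d\tau)/\eta(d'\tau))^{a_d}$ to be invariant under $\Gamma_0(N)$. Compare the correspondence of Cheng and Duncan \cite{CD} between optimal mock Jacobi forms and genus zero groups. Part (2) covers every holomorphic shadow of weight $\frac12$ for $\rho_N$, since the $\Theta_{N,d}$ span that space.
\end{rmk}

The pole bound recorded in \cite[Remark 1.2]{LS} is $q^{-1/6}$. It can be lowered at no cost in the denominator.

\begin{thm}\label{thm:poles}
Suppose that $G\in M_{\nu+1/2}(\rho_N)$ has an integral lift.
\begin{enumerate}
\item It has an integral lift which is $O(q^{-1/8})$ if $\nu=1$, and $O(q^{-1/24})$ if $\nu=0$.
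\item Let $\nu=0$ and $\beta\ge0$. If $G$ has a lift with complex coefficients which is $O(q^{-\beta})$, then it has an integral lift which is $O(q^{-\beta})$.
\end{enumerate}
\end{thm}

\begin{rmk}
Both exponents in (1) are best possible (Remark \ref{rmk:sharp}). We do not decide whether the analogue of (2) holds for $\nu=1$.
\end{rmk}

The forms studied by Jin and Jo are, in our notation, the lifts $F$ of $\Theta_{2n,1}-\Theta_{2n,2}$ with $W_2F=-F$, where $\nu=0$ and $n\ge3$ is odd. They prove that the smallest denominator of such a lift is $24/\gcd(24,n-1)$ \cite[Theorem 4.1]{JJ}. They check by computer for $n\le135$ that it is attained together with the smallest pole order, and leave the general case open.

\begin{cor}\label{cor:JJ}
For every odd $n\ge3$, one of these lifts has both denominator $24/\gcd(24,n-1)$ and the smallest pole order possible over $\C$.
\end{cor}

For scalar-valued forms, to be compared with \cite[Corollary 1.5]{LS}, no denominator is needed on a suitable congruence subgroup.

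\begin{cor}\label{cor:scalar}
For every $\varphi:\Z/2N\Z\to\Z$, the series $(8\pi)^{\nu-1}\sum_{n\in\Z}\varphi(n)n^\nu q^{n^2}$ is the shadow of a mock modular form on $\Gamma_1(16N^2)$ with integral coefficients.
\end{cor}

As in \cite{Zw,DMZ}, we construct lifts from meromorphic Jacobi forms. Theorem \ref{thm:denom} alone needs only Gritsenko's integral weak Jacobi forms \cite{Gr} and a pairing with $\theta_N$. These two ingredients are also the ones used in \cite{JJ}. For Theorem \ref{thm:class} we move poles from torsion points to the origin, and we find the obstructions by a valence inequality modulo $p$. Theorem \ref{thm:poles} is dual to two statements about forms modulo $p$: a Sturm bound for $\rho_N$, and a version of the Serre--Stark theorem \cite{SS}. We need both at every prime, including those dividing $2N$. For the second we reduce Borcherds products at auxiliary primes. (Borcherds products are applied to other congruence problems for mock modular forms in \cite{Wa}.)

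Section \ref{sec:prelim} fixes notation, and Section \ref{sec:modp} contains the results modulo $p$. Theorems \ref{thm:denom} and \ref{thm:class} are proved in Section \ref{sec:class}, which uses only Lemma \ref{lem:valence} from Section \ref{sec:modp}. Section \ref{sec:poles} treats Theorem \ref{thm:poles} and the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms for the Weil representation}
With $\eb(x):=e^{2\pi ix}$, the representation $\rho_N$ of $\Mp_2(\Z)$ is given by
\[
\rho_N(T)\ef_h=\eb\Big(\frac{h^2}{4N}\Big)\ef_h,\qquad
\rho_N(S)\ef_h=\frac{\eb(-1/8)}{\sqrt{2N}}\sum_{h'\bmod 2N}\eb\Big(-\frac{hh'}{2N}\Big)\ef_{h'}.
\]
If $\gamma$ has lower left entry $c$, then every non-zero entry of $\rho_N(\gamma)$ is a root of unity times $\sqrt{\gcd(c,2N)/2N}$ (see \cite{Str}). For vector-valued functions the slash operator includes the factor $\rho_N(\gamma)^{-1}$. The spaces $M^!_\kappa(\rho_N)$ and $M^!_\kappa(\bar\rho_N)$ of weakly holomorphic forms have bases with integral coefficients \cite{McG}.

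We write $g\in M^!_{\nu+1/2}(\rho_N)$ as $\sum c(D,h)q^{D/4N}\ef_h$. Here $g_{-h}=(-1)^\nu g_h$ and $D\equiv h^2\pmod{4N}$. Hence for $e\mid 2N$, both for $g$ and for its reductions,
\begin{equation}\label{eq:T}
g_h=g_{h+2N/e}\ne0\quad\Longrightarrow\quad h/e+N/e^2\in\Z.
\end{equation}

Let $\{g,F\}$ be the constant term of $\sum_hg_hF_h$. By Serre duality, a formal Laurent series $g$ with these exponents and this symmetry lies in $M^!_{\nu+1/2}(\rho_N)$ if and only if $\{g,F\}=0$ for all $F\in M^!_{3/2-\nu}(\bar\rho_N)$ (see \cite{Bo99} and \cite[Section 2.3]{LS}). In particular, for modular $g$ and mock modular $F$, the number $\{g,F\}$ depends only on $g$ and the shadow of $F$.

\subsection{Hecke-type operators and unary theta series}\label{sec:ops}
For $c\parallel N$ put $(W_cg)_h:=g_{h'}$, where $h'\equiv-h\ (2c)$ and $h'\equiv h\ (2N/c)$. For $N=Me^2$, the operator $U_e$ from index $M$ to index $N$ is given by $(U_eg)_h:=g_{h/e}$, which means $0$ if $e\nmid h$. Its image consists of the vectors supported on multiples of $e$ and invariant under $h\mapsto h+2N/e$. If $u_e$ denotes its transpose, then $e^{-1}U_eu_e$ projects onto this image. These operators preserve modularity and commute with $\xi$.

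For a prime $\ell\nmid N$, the operator $V_\ell$ in weight $\kappa$ produces a form of index $N\ell$ with coefficients $c(D,h)+\ell^{\kappa-1/2}c(D/\ell^2,h/\ell)$. It commutes with $U_e$ and $W_c$, and $\xi_\kappa V_\ell=\ell^{\kappa-1}V_\ell\xi_\kappa$ (see \cite{EZ} and \cite[Section 2.4]{LS}). Comparing coefficients gives $V_\ell\theta_N=(1+W_\ell)\theta_{N\ell}$. Therefore
\begin{equation}\label{eq:V}
V_\ell\text{ maps lifts of }\Theta_{N,d}\text{ to lifts of }\Theta_{N\ell,d}+(-1)^\nu\Theta_{N\ell,d'}.
\end{equation}

For $d\in\Dc$ and $e=e_d$, the form $\Theta_{N,d}$ is a multiple of
\[
\theta_N^{(d)}:=U_eW_{d/e}\theta_{N/e^2}=(1-\nu)U_e\ef_0+q^{e^2/4N}U_eW_{d/e}(\ef_1+(-1)^\nu\ef_{-1})+\cdots.
\]
The vectors $U_e\ef_0$ are the characteristic functions of distinct cyclic subgroups, so they are independent over every field. For fixed $e<\sqrt N$, the displayed coefficients of $q^{e^2/4N}$ have entries $0,\pm1$ and disjoint supports. Thus the $\theta_N^{(d)}$ are independent over every field.

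\begin{lemma}\label{lem:theta}
Let $\nu=0$, $\beta\ge0$ and $x_d\in\Z$. If the coefficients of $\sum x_d\theta_N^{(d)}$ of exponent $\le\beta$ are divisible by a prime $p$, then the $x_d$ can be changed modulo $p$ so that these coefficients vanish.
\end{lemma}

\begin{proof}
The constant term gives $\sum_{e_d=e}x_d\equiv0$ for all $e$. Induction on $e$ then gives $x_d\equiv0$ whenever $e_d^2\le4N\beta$. Choose representatives for which these congruences are equalities.
\end{proof}

\subsection{Jacobi forms and Appell--Lerch sums}
Put $k:=2-\nu$, $t:=2\pi iz$ and $\zeta:=e^t$. Let $\Tc_N$ be the space of holomorphic functions on $\Hb\times\C$ with the elliptic transformation law of index $N$. Its elements are the functions
\[
\phi_F:=\sum_{h\bmod 2N}F_h(\tau)\vartheta_{N,h},\qquad \vartheta_{N,h}:=\sum_{r\equiv h\,(2N)}q^{r^2/4N}\zeta^r,
\]
and $\phi_F$ is a Jacobi form of weight $k$ exactly when $F$ has weight $k-\frac12$ for $\bar\rho_N$. With the odd Jacobi theta function $\vartheta$, we use
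\begin{align*}
\sigma(z)&:=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2}=t+O(t^3),\\
x(z)&:=\frac{\zeta}{(1-\zeta)^2}+\sum_{m,n\ge1}m(\zeta^m-2+\zeta^{-m})q^{mn}=t^{-2}-\tfrac1{12}+O(t^2).
\end{align*}
Here $\sigma$ has weight $-1$ and index $\frac12$. The Weierstrass function $x+\frac1{12}$ has weight $2$ and index $0$. We have
\begin{equation}\label{eq:weier}
x':=\frac{dx}{dt}=-\frac{\sigma(2z)}{\sigma(z)^4},\qquad x(w)-x(z)=\frac{\sigma(z+w)\sigma(z-w)}{\sigma(z)^2\sigma(w)^2}.
\end{equation}

Let $f_1(\zeta):=\frac12\frac{\zeta+1}{\zeta-1}$ and $f_2(\zeta):=\frac{\zeta}{(1-\zeta)^2}$. The Appell--Lerch sum
\[
\Ac_N:=\sum_{n\in\Z}q^{Nn^2}\zeta^{2Nn}f_k(q^n\zeta)
\]
is elliptic of index $N$, with poles only at lattice points and principal part $t^{-k}$ at $0$. On $\Tc_N$, the operator $U_e$ is $z\mapsto ez$, and
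\[
W_c\phi=\frac1c\sum_{i,j\bmod c}\eb\Big(\frac{Nij}{c^2}\Big)q^{Ni^2/c^2}\zeta^{2Ni/c}\phi\Big(\tau,z+\frac{i\tau+j}{c}\Big).
\]
This formula applies to any elliptic function of index $N$ and commutes with the modular group. Put $\Ac_{N,d}:=U_eW_{d/e}\Ac_{N/e^2}$. Expanding $f_k$ and summing over $j$, we find that on $\Im z=\alpha v$, for irrational $\alpha$,
\begin{equation}\label{eq:A}
\Ac_{N,d}=(-1)^k\sum_{a,b\in\Z}\frac{\sgn(a+d\alpha)+\sgn(l)}{2}\Big(\frac le\Big)^{k-1}q^{ab}\zeta^{d'a+db},\qquad l:=db-d'a.
\end{equation}
The coefficients are integers, except for the terms with $l=0$ when $k=1$. In that case
\begin{equation}\label{eq:half}
2\Ac_{N,d}\equiv\sum_{\lambda\in\frac1e\Z}q^{N\lambda^2}\zeta^{2N\lambda}\pmod2.
\end{equation}

\begin{prop}\label{prop:AL}
Let the $a_d$ be real, and let $F$ be a holomorphic $q$-series with finite principal part. Then $F$ is a lift of $\sum a_d\Theta_{N,d}$ if and only if $\phi_F+\sum a_d\Ac_{N,d}$ transforms as a Jacobi form of weight $k$. In this case
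\begin{equation}\label{eq:pair}
\{\theta_N,F\}=\frac1{12}\sum_da_d\cdot\begin{cases}d'-d&\text{if }\nu=1,\\(d+d')/e_d&\text{if }\nu=0.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By \cite[Chapter 3]{Zw} and \cite[Section 8]{DMZ}, $\Ac_N$ becomes modular when the factor $\sgn(l)l^{k-1}$ in \eqref{eq:A} is replaced by
\[
l^{k-1}\erf\big(l\sqrt{\pi v/N}\big)+\tfrac{k-1}{\pi}\sqrt{N/v}\,e^{-\pi l^2v/N}.
\]
This subtracts $\phi_R$, where $R$ is the non-holomorphic part with $\xi R=\Theta_N$. Applying $U_e$ and $W_c$ gives the first claim.

For a Jacobi form $\psi$ of weight $k$ and index $N$, the coefficient of $t^\nu$ in $\exp(-NE_2t^2/12)\psi$ is weakly holomorphic of weight $2$, so its constant term vanishes. The function $\phi_F$ contributes $\{\theta_N,F\}$ to this constant term. The $q^0$-term of $\Ac_{N,d}$ near $z=0$ is $(d/e)^{k-1}f_k(\zeta^d)$. Now \eqref{eq:pair} follows from $f_1=\frac1t+\frac t{12}+\cdots$ and $f_2=\frac1{t^2}-\frac1{12}+\cdots$.
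\end{proof}

\section{Modular forms modulo $p$}\label{sec:modp}

Fix a prime $p$ and a valuation on $\overline\Q$ giving $p$ the value $1$, with valuation ring $\Oc$ and maximal ideal $\mf$. Congruences modulo $p$ are taken in $\Oc$. A function with poles only at torsion points is \emph{$p$-integral} if its expansions on $\Im z=\alpha v$, for irrational $\alpha$, have coefficients in $\Oc$. By the product formula, $\sigma(nz+w)^{\pm1}$ is $p$-integral for $n\neq0$ and every torsion point $w\in\Q\tau+\Q$. So is $\sigma(w)^{\pm1}$ if $w$ has prime order $\ell\ne p$.

\subsection{A valence inequality}
The first lemma is the argument of Sturm \cite{St}.

\begin{lemma}\label{lem:max}
Let $f\neq0$ be a weakly holomorphic modular function on a subgroup of finite index. Suppose that the coefficients of all $f|\gamma$ lie in a number field and have valuations bounded below. Then the least of these valuations is attained by a coefficient of exponent $\le0$.
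\end{lemma}

\begin{proof}
Scale $f$ so that the least valuation is $0$. The coefficients of $\prod_\gamma(X-f|\gamma)$ lie in $\Oc[j]$. If the claim fails, then all but the leading one reduce modulo $\mf$ to polynomials in $j$ vanishing at $\infty$, hence to $0$. So every $f|\gamma$ reduces to $0$, a contradiction.
\end{proof}

The next lemma concerns the order function of \cite{GSZ}, taken modulo $p$. Restriction to torsion points is used in a similar way in \cite{RW}.

\begin{lemma}\label{lem:valence}
Let $\psi$ be a meromorphic Jacobi form of weight $k$ and index $N$ such that $\sigma(Lz)^2\psi$ is weakly holomorphic for some $L\geq1$. Suppose that its expansions $\sum c_\alpha(n,r)q^n\zeta^r$ on $\Im z=\alpha v$ have integral coefficients, not all divisible by $p$. Put
\[
\ord(\alpha):=\min\{n+r\alpha+N\alpha^2: p\nmid c_\alpha(n,r)\}.
\]
Then $\int_0^1\ord(\alpha)\,d\alpha\le k/12$.
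\end{lemma}

\begin{proof}
The function $\ord$ is additive in products, and its integral for $\sigma(Lz)$ is $-\frac1{12}$. So we may assume that $\psi$ has no poles. Then only finitely many pairs $(n,r)$ attain the minimum for some $\alpha\in[0,1]$.

Let $\ell$ be a large prime, and let $0\le i,j<\ell$ with $(i,j)\ne(0,0)$. The series $q^{Ni^2/\ell^2}\psi(\tau,\frac{i\tau+j}{\ell})$ has order exactly $\ord(i/\ell)$ modulo $\mf$. Indeed, for $i\ne0$ a single pair attains the minimum. For $i=0$, the leading coefficient is a fixed non-zero Laurent polynomial over $\F_p$ evaluated at a primitive $\ell$-th root of unity.

A power of the product of these $\ell^2-1$ series is modular of level one. Dividing by a power of $\eta$ and using Lemma \ref{lem:max}, we get $\sum_{i,j}\ord(i/\ell)\le(\ell^2-1)k/12$. Now let $\ell\to\infty$.
\end{proof}

\subsection{A Sturm bound}

\begin{lemma}\label{lem:fourier}
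Let $y:\Z/m\Z\to\Z$ satisfy $\sum_iy(i)\eb(is/m)\equiv0\pmod p$ for all integers $s$ prime to $p$. If $p\nmid m$, then $y\equiv0$. If $p\mid m$, then $y(i+m/p)\equiv y(i)$ for all $i$.
\end{lemma}

\begin{proof}
Fourier inversion on the prime-to-$p$ part reduces us to $m=p^n$. For $n\ge1$, the hypothesis says that the $p^n$-th cyclotomic polynomial divides $\sum_{0\le i<m} y(i)X^i$ modulo $p$. This is the stated periodicity.
\end{proof}

Write $[g,\phi_F]:=\sum_hg_hF_h$. If $\Tc_N$ is slashed in weight $\frac12$, then $[g,\phi]|\gamma=[g|\gamma,\phi|\gamma]$. Let $e$ be a power of $p$ such that $m:=2N/e^2$ is an integer. Note that $m$ can be odd only if $p=2$. For $\phi\in\Tc_N$ put
\[
\Tr\phi(z):=\frac{\sigma(ez)^m}{e}\sum_X\frac{\phi(z+X)}{\sigma(ez+eX)^m},
\]
where $X$ runs over the $e$-torsion points. One computes $\Tr\vartheta_{N,h}=\sum_{j\bmod e}(-1)^{mj}\vartheta_{N,h+jme}$ if $h\in e(\frac m2+\Z)$, and $\Tr\vartheta_{N,h}=0$ otherwise. Suppose that $g$ and $\phi$ are $p$-integral, and that modulo $p$ the series $g$ is supported on $e(\frac m2+\Z)$ and invariant under $h\mapsto h+me$. Then
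\begin{equation}\label{eq:tr}
[g,\phi]\equiv\sum_{r\in\frac m2+\Z,\ r\bmod m}g_{er}\,(\Tr\phi)_{er}\pmod p.
\end{equation}

To invert the trace without dividing by $p$, take a point $w$ of prime order $\ell\ne p$ and put
\[
\pi_w(z):=\frac{\sigma(ez-ew)\,\sigma(z+(e^2-1)w)\,\sigma(ew)}{\sigma(ez)\,\sigma(z-w)\,\sigma(e^2w)}.
\]
This has weight $0$ and index $0$ in $(z,w)$. Its translates by torsion points are $p$-integral, and its poles are at most simple and lie at the $e$-torsion points. The sum $\sum_X\pi_w(z+X)$ is elliptic for $\frac1e(\Z\tau+\Z)$ with at most one simple pole, so it is constant. Evaluating at $z=w$ shows that it equals $e$.

Now let $\Phi\in\Tc_N$ be such that $\Phi/\sigma(ez)^m$ is periodic under the $e$-torsion points, and let $z_0$ be a zero of $\Phi$. It follows that
\begin{equation}\label{eq:section}
\phi:=\Phi(z)\pi_w(z-z_0)\in\Tc_N\qquad\text{and}\qquad\Tr\phi=\Phi.
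\end{equation}

\begin{prop}\label{prop:sturm}
Let $\kappa=\nu+\frac12$, and let $g\in M^!_\kappa(\rho_N)$ have coefficients in $\Z_{(p)}$. If those of exponent $\le\kappa/12$ are divisible by $p$, then $g\equiv0\pmod p$.
\end{prop}

\begin{proof}
Suppose that the reduction $\bar g$ is non-zero. Let $e$ be the largest power of $p$ dividing $2N$ such that $\bar g$ is invariant under $h\mapsto h+2N/e$. By \eqref{eq:T}, applied to $\pm h$, the number $m=2N/e^2$ is an integer and \eqref{eq:tr} applies. For $s\in\Z$ put
\[
\Phi:=\sum_{r\in\frac m2+\Z}\eb\Big(\frac r2+\frac{rs}{m}\Big)q^{r^2/2m}\zeta^{er}.
\]
This is a constant linear combination of the $\vartheta_{N,h}$ with the periodicity required in \eqref{eq:section}, and so is every $\Phi|\gamma$.

Up to a root of unity, $\Phi$ is the index $N$ translate of $\vartheta(\tau/m,ez)$ by a torsion point. Hence it vanishes at a torsion point $z_0$. Any $\gamma$ transforms $\vartheta(\tau/m,ez)$ into a root of unity times $\sqrt a\,\vartheta(\frac{a\tau+b}{d},aez)$ with $ad=m$. So all $\Phi|\gamma$ are $p$-integral.

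Take $\phi$ as in \eqref{eq:section}. Each $\phi|\gamma$ has the same shape, so it is $p$-integral with trace $\Phi|\gamma$. By \eqref{eq:tr}, at every cusp the coefficients of exponent $\le0$ of the modular function $[g,\phi]/\eta^{2\kappa}$ are divisible by $p$. Lemma \ref{lem:max} gives $[g,\phi]\equiv0$, that is,
\[
\sum_{r\bmod m}\eb\Big(\frac r2+\frac{rs}m\Big)g_{er}\equiv0\pmod p\qquad\text{for all }s.
\]
The alternating sign can be absorbed into $s$ if $m$ is even, and it is irrelevant if $p=2$. By Lemma \ref{lem:fourier}, either $\bar g=0$, or $p\mid m$ and $\bar g$ is invariant under $h\mapsto h+2N/(ep)$. Both are excluded.
\end{proof}

\subsection{Forms of weight $\frac12$}
In this subsection $\nu=0$. Let $\Mc_N$ consist of those reductions $\bar g$ of forms $g\in M^!_{1/2}(\rho_N)$ over $\Z_{(p)}$ which contain no negative power of $q$. It is a finite set by Proposition \ref{prop:sturm}.

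\begin{prop}\label{prop:SS}
The space $\Mc_N$ is spanned by the reductions of the $\theta_N^{(d)}$.
\end{prop}

The proof takes three lemmas. The first treats the coefficients of index prime to $N$.

\begin{lemma}\label{lem:borch}
If $\bar g\in\Mc_N$ and $\bar c(1,h)=0$ for all $h$, then $\bar c(D,h)=0$ for all $D>0$ prime to $N$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\Psi=1+O(q)$ have integral coefficients in a number field $K$, and suppose that a power of $\Psi$ is a rational function on $X_0(N)$.
\begin{itemize}
\item[$(*)$] If $\operatorname{div}\Psi=pZ$, where $Z$ is an integral divisor which reduces to zero at a prime above some $\ell\nmid pN$, then $\Psi^{1/p}$ is $p$-integral.
\end{itemize}
Indeed, the class of $Z$ is a torsion point of $J_0(N)$ in the kernel of reduction, so its order is a power $\ell^i$. Thus $\Psi^{\ell^i}=f^p$ for some $f=1+O(q)$ in $K(j(\tau),j(N\tau))$. This $f$ lies in the fraction field of the integrally closed ring $(\Oc\cap K)[[q]]$, hence in the ring. So does $f^{1/\ell^i}=\Psi^{1/p}$.

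We may assume that $g$ has integral coefficients. Let $\Delta\ge1$ be a fundamental discriminant prime to $pN$, let $r^2\equiv\Delta\ (4N)$, and put $b(n):=c(\Delta n^2,rn)$. We use the product
\[
\Psi=q^\varrho\prod_{n\ge1}P(q^n)^{b(n)},\qquad P(X):=\prod_{a\bmod\Delta}(1-\eb(a/\Delta)X)^{(\frac\Delta a)}=1-\sqrt\Delta X+\cdots.
\]
By \cite[Theorem 13.3]{Bo98}, \cite{Bo99} and \cite[Theorems 6.1 and 6.2]{BO}, for a suitable $\varrho\in\Q$ this is a meromorphic modular form on $\Gamma_0(N)$ with a multiplier of finite order. Its weight and $\varrho$ vanish if $\Delta>1$. Its order at any point of $\Hb$ is an integral combination of the $c(D,h)$ with $D<0$, and hence is divisible by $p$.

\emph{The case $\Delta>1$.} A Galois automorphism moving $\sqrt\Delta$ inverts $\Psi$, so it negates $\operatorname{div}\Psi$. Each cusp or elliptic point is defined over $\Q(\eb(1/N))$, $\Q(i)$ or $\Q(\sqrt{-3})$, and none of these fields contains $\sqrt\Delta$. So the divisor avoids these points, and $Z:=\frac1p\operatorname{div}\Psi$ is integral. For a prime $\ell\mid\Delta$, some element of inertia above $\ell$ sends $Z$ to $-Z$, so $Z$ reduces to zero. By $(*)$ and induction on $n$, all $b(n)$ are divisible by $p$.

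\emph{The case $\Delta=1$.} Let $\ell\nmid pN$ be prime. Up to a root of unity,
\[
\Psi':=\Psi(\tau)^{-\ell-1}\Psi(\ell\tau)\prod_{j=0}^{\ell-1}\Psi\Big(\frac{\tau+j}\ell\Big)=\prod_{n\ge1}(1-q^n)^{b'(n)},
\]
where
\[
b'(n)=\ell\,(b(\ell n)-b(n))-\begin{cases}b(n)-b(n/\ell)&\text{if }\ell\mid n,\\0&\text{otherwise.}\end{cases}
\]
The divisor of $\Psi'$ is $(T_\ell-\ell-1)\operatorname{div}\Psi$. Both $\operatorname{div}\Psi$ and its cuspidal part are defined over $\Q$. By the Eichler--Shimura congruence, their images under $T_\ell-\ell-1$ reduce to zero modulo $\ell$. Since the cusps remain distinct modulo $\ell$, the function $\Psi'$ has no zero or pole at a cusp.

The order of $\Psi'$ at $\tau_0\in\Hb$ is the sum of $\ord_{\tau_1}\Psi-\ord_{\tau_0}\Psi$ over the $\ell+1$ isogenies $\tau_0\to\tau_1$. If $\tau_0$ is elliptic, its stabilizer, of order $2$ or $3$, permutes these isogenies. A fixed isogeny is an endomorphism, as $\Z[i]$ and $\Z[\eb(1/3)]$ are principal, so it contributes $0$. Hence $\frac1p\operatorname{div}\Psi'$ is integral on $X_0(N)$. Now $(*)$ gives $p\mid b'(n)$, so $b(\ell n)\equiv b(n)$ for all $n$. Thus $b(n)\equiv b(1)\equiv0$ for $n$ prime to $pN$.

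Every pair $(D,h)$ with $D>0$ prime to $pN$ has the form $(\Delta n^2,rn)$, so we are done if $p\mid N$. If $p\nmid N$, then $p$ times the Hecke operator at $p$ (see \cite[Section 7]{BO}) sends $g$ to the form with coefficients
\[
p\,c(p^2D,ph)+\Big(\frac Dp\Big)c(D,h)+c(D/p^2,h/p),
\]
and so it preserves $\Mc_N$. All positive $D$ prime to $N$ in the support of $\bar g$ are divisible by $p$, so the operator multiplies this part of the support by $p^2$. If this part were non-empty, iteration would give infinitely many elements of $\Mc_N$.
\end{proof}

Now let $N=Me^2$ with $e$ a power of $p$, and suppose that $\bar g=U_e\bar g'\in\Mc_N$ for a formal series $\bar g'$ of index $M$. It is not clear that $\bar g'\in\Mc_M$, and the next lemma is a substitute.

\begin{lemma}\label{lem:lift}
Let $\ell>2M$ be a prime with $\ell\equiv-1\pmod{4p}$. There is a weakly holomorphic form $G$ of weight $\frac12$ for the restriction of $\rho_M$ to $\pm\Gamma^1(\ell)$ with $G|\gamma\equiv\bar g'\pmod p$ for all $\gamma\in\Mp_2(\Z)$. Moreover, $V_\ell\bar g'\in\Mc_{M\ell}$.
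\end{lemma}

\begin{proof}
Let $w$ have order $\ell$, and put $L_w:=(\sigma(ew+z)\sigma(ew-z)/\sigma(ew)^2)^M\in\Tc_M$. For $\varphi\in\Tc_M$ define
\[
s_w\varphi:=(\varphi-\varphi(0)L_w)(ez)\,\pi_w(z)+\varphi(0)L_w(ez)\,\pi_w(z-w).
\]
By \eqref{eq:section}, this lies in $\Tc_N$ and has trace $\varphi(ez)$.

The odd elements of $\Tc_M$ are the functions $\sigma^{2M}x'P(x)$ with $\deg P\le M-2$. Let $r_w\varphi$ be the one that agrees with $\varphi$ at $w,2w,\dots,(M-1)w$. By \eqref{eq:weier} and Lagrange interpolation, $r_w$ preserves $p$-integrality, as does $s_w$. Define $G_w$ by
\[
[G_w,\varphi]=[g,s_w(\varphi-r_w\varphi)]\qquad(\varphi\in\Tc_M).
\]
The construction is equivariant, so $G_w|\gamma=G_{w\gamma}$. By \eqref{eq:tr} and the symmetry of $\bar g'$, we have $G_w\equiv\bar g'$. Since $G_w$ annihilates odd functions, it is symmetric, hence invariant under $-1$. Take $G:=G_{\tau/\ell}$.

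As $\vartheta_{M\ell,\ell h}(\tau,z)=\vartheta_{M,h}(\ell\tau,\ell z)$, the function $G^*:=\sum_hG_h(\ell\tau)\ef_{\ell h}$ is modular for $\rho_{M\ell}$ on $\pm\Gamma_1(\ell)$. One has $(G^*|S)_h=\ell^{-1}(G|S)_h(\tau/\ell)$. We take the trace of $G^*$ to level one, using the representatives $\delta$ and $\delta ST^j$ with $\delta\in\pm\Gamma_1(\ell)\backslash\Gamma_0(\ell)$ and $0\le j<\ell$. The result is congruent to $\frac{\ell-1}2V_\ell\bar g'$, and $\frac{\ell-1}2$ is prime to $p$. Since $M^!_{1/2}(\rho_{M\ell})$ has an integral basis, $V_\ell\bar g'$ is also the reduction of a form over $\Z_{(p)}$.
\end{proof}

\begin{lemma}\label{lem:pold}
Suppose that $p\mid M$, and that $\bar g'\neq0$ is supported on multiples of $p$. Then $p^2\mid M$, and $\bar g'$ lies in the image of $U_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fourier} and \eqref{eq:T}, it suffices to show that $\sum_h\eb(-sh/2M)\bar g'_h\equiv0\pmod p$ whenever $p\nmid s$. Suppose that this fails for some $s$. Let $p^n\parallel2M$, and let $\mu:=p^{n-1}(p-1)$ be the ramification index of $p$ in $\Q(\eb(1/2M))$. With $G$ from Lemma \ref{lem:lift}, put
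\[
f:=G_s(\tau)/\eta(p^n\tau),\qquad u:=\sqrt p\,\eta(p\tau)/\eta(\tau).
\]
By the size of the entries of $\rho_M(\gamma)$, each $f|\gamma$ is an $\Oc$-linear combination of the $(G|\gamma)_h$, divided by some $\eta(\frac{a\tau+b}d)$ with $ad=p^n$. Let $\alpha$ be the least valuation of a coefficient of any $f|\gamma$. Taking $\gamma=S$ shows that $\alpha\le1-1/\mu$.

If $\gamma\in\Gamma_0(p)$, then $\rho_M(\gamma)$ preserves the span of the $\ef_h$ with $p\mid h$, and its orthogonal complement. So $f|\gamma\equiv0\pmod p$. Also $u|\gamma$ is $\sqrt p$ times an invertible series over $\Oc$. Hence $(f^{2\mu}u^{-3})|\gamma$ has valuation at least $2\mu-\frac32>2\mu\alpha$.

If $\gamma\notin\Gamma_0(p)$, then $f|\gamma$ has order at least $-\frac1{24p^n}$ modulo $p$, and $u|\gamma$ is an invertible series of order $-\frac{p-1}{24p}$. So the least valuation of $f^{2\mu}u^{-3}$ over all cusps is $2\mu\alpha$, and it occurs only at exponents at least
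\[
-\frac{2\mu}{24p^n}+\frac{3(p-1)}{24p}>0.
\]
This contradicts Lemma \ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SS}]
We use induction on $N$. Suppose that some element of $\Mc_N$ lies outside the span of the theta functions. Among such elements choose $\bar g=U_e\bar g'$ with $e$ the largest possible power of $p$, and put $M=N/e^2$.

If $M=1$, subtracting a multiple of $U_e\theta_1$ leaves a series which is $O(q^{1/4})$. It vanishes by Proposition \ref{prop:sturm}. So $M>1$. After subtracting a combination of the $U_eW_c\theta_M$, we have $\bar c'(1,h)=0$ for all $h$. For each prime $r\ne p$ with $r^2\mid N$, we then subtract $r^{-1}U_ru_rg$, whose reduction is a combination of theta functions by induction. This keeps the properties already arranged, and gives $u_rg=0$.

Given $D>0$ prime to $M$, choose a large prime $\ell\equiv-1\pmod{4pD}$. Then $D$ is a non-zero square modulo $\ell$, so $\bar c'(D,h)$ occurs as a coefficient of $V_\ell\bar g'$. Lemmas \ref{lem:borch} and \ref{lem:lift} show that it vanishes. Thus
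\begin{equation}\label{eq:supp}
\bar g_{eh}=0\quad\text{whenever }r\nmid h\text{ for all primes }r\mid M.
\end{equation}

We remove the conditions at the primes $r\neq p$ one at a time. Choose $\gamma$ congruent to $S$ modulo a high power of $r$, and to $1$ modulo high powers of the other primes dividing $6pN$. Up to a root of unity, $\rho_N(\gamma)$ is the Fourier transform on the $r$-primary part of $\Z/2N\Z$. Elements of $\Gamma_0(p^n)$ preserve the valuation of a form of integral weight whose level has $p$-part $p^n$ \cite[VII, Corollaire 3.12]{DR}. We apply this to $g_h\eta^{24i-1}$ with $i$ large.

Consider a coset of the $r$-primary part on which the remaining conditions in \eqref{eq:supp} hold. On this coset, both $\bar g$ and its Fourier transform modulo $\mf$ are supported on multiples of $r$. Hence $\bar g$ is invariant there under $h\mapsto h+2N/r$. By \eqref{eq:T}, either it vanishes on the coset, or $r^2\mid N$ and it agrees there with $r^{-1}U_ru_r\bar g=0$. This removes the condition at $r$.

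If $p\nmid M$, we conclude that $\bar g=0$. If $p\mid M$, then Lemma \ref{lem:pold} contradicts the maximality of $e$.
\end{proof}

\section{Proof of Theorems \ref{thm:denom} and \ref{thm:class}}\label{sec:class}

Theorem \ref{thm:denom} is Theorem \ref{thm:class} applied to the shadows $2m\Theta_N$ with $m\in\Z$. So it suffices to prove the latter.

\subsection{Sufficiency}
Let $\Lambda_p$ be the $\Z_{(p)}$-module of shadows that have a lift with denominator prime to $p$. A shadow lying in every $\Lambda_p$ has an integral lift, by the B\'ezout argument of \cite[Remark 1.3]{LS}.

\begin{lemma}\label{lem:rel}
The following shadows lie in $\Lambda_p$.
\begin{enumerate}
\item $\frac{24}{\gcd(12,N-1)}\Theta_N$ if $\nu=1$, and $\frac{12}{\gcd(12,N+1)}\Theta_N$ if $\nu=0$.
\item $2^\nu(U_e\Theta_M+n\Theta_N)$ for some $n\in\Z$, if $N=Me^2$.
\item $W_c\Theta_N-c^{-1}\Theta_N$, if $c\parallel N$ and $p\nmid c$.
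\end{enumerate}
\end{lemma}

\begin{proof}
In each case the corresponding combination $\Bc$ of Appell--Lerch sums is $p$-integral, by \eqref{eq:A} and \eqref{eq:half}. By Proposition \ref{prop:AL}, we need a meromorphic Jacobi form of weight $k$ and index $N$, with denominator prime to $p$, that has the same principal parts as $\Bc$.

(1) Gritsenko's forms \cite{Gr}
\[
\phi_1=\sigma^2(12x+1),\qquad\phi_2=\sigma^4x'',\qquad\phi_3=\frac{\sigma(2z)^2}{\sigma(z)^2},\qquad\phi_4=\frac{\sigma(3z)}{\sigma(z)}
\]
are integral, of weight $0$ and indices $1,2,3,4$. Their values at $z=0$ are $12,6,4,3$. In index $m$, consider the monomial $\phi_i\phi_4^j$ with $i<4$ and the monomial $\phi_i\phi_3^j$ with $i<3$, where $\phi_0=1$. The gcd of their values at $0$ divides $12/\gcd(12,m)$. So there is an integral form $\phi_m$ of weight $0$ and index $m$ with $\phi_m(0)=12/\gcd(12,m)$. Take $\phi_{N-1}\sigma(2z)/\sigma(z)^2$ for $\nu=1$ and $\phi_{N+1}/\sigma^2$ for $\nu=0$.

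(2) We may assume that $e>1$. Put $j:=M+1-2\nu$ and take the integral form
\[
\sigma(ez)^{2M}\,(x(ez)-x(z))^{j}\,(-x'(ez))^\nu.
\]
Away from the lattice it has the same principal parts as $2^\nu\Ac_M(ez)$. At $0$ its principal part is $2^\nu(1-e^2)^j(et)^{-k}$. This proves the claim with $n=((1-e^2)^j-1)/e^k$.

(3) Here $\Bc=\Ac_{N,c}-c^{-1}\Ac_N$ is regular at $0$, and it has poles of order at most $k$ at the other $c$-torsion points. Consider the even elliptic functions
\[
R:=\frac{\Bc}{\sigma^{2N}(x')^\nu},\qquad Q:=\frac{\sigma(cz)^2}{\sigma(z)^{2c^2}}.
\]
Both $Q$ and $cQR$ have integral expansions and no poles off the lattice. So they are polynomials in $x$. Their coefficients lie in $\Z((q))$, since $x\equiv\zeta+2\zeta^2+\cdots\pmod q$. The leading coefficient of $Q$ is $c^2$. Division with remainder gives
\[
R=P_0(x)+P_1(x)/Q,\qquad \deg P_1<\deg Q,
\]
with denominators dividing a power of $c$. The function $\psi:=\sigma^{2N}(x')^\nu P_1/Q$ is regular at $0$, and it has the same principal parts as $\Bc$.

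It remains to see that $\psi$ is modular. By (1), $\Bc+\phi_F$ is a Jacobi form for some $F$, and adding $\phi_F$ to $\Bc$ changes only $P_0$. An even elliptic function splits uniquely into one that is regular off the lattice and one that vanishes at $0$. This splitting therefore commutes with the modular group, so $\psi$ is a Jacobi form.
\end{proof}

Now let $G=\sum a_d\Theta_{N,d}$ satisfy the conditions of Theorem \ref{thm:class}, and fix $p$. For each $d$, one of $d/e$ and $d'/e$ is prime to $p$. So by (3), $\Theta_{N,d}$ is congruent modulo $\Lambda_p$ to a unit of $\Z_{(p)}$ times $U_e\Theta_{N/e^2}$. Using the parity conditions when $\nu=1$ and $p=2$, we get
\[
G\equiv\sum_em_eU_e\Theta_{N/e^2},\qquad m_e\in2^\nu\Z_{(p)}.
\]
By (2), $G\equiv m\Theta_N$ for some $m\in2^\nu\Z_{(p)}$.

The number $2^{-\nu}\{\theta_N,F\}$ is $p$-integral if the shadow of $F$ lies in $\Lambda_p$, because for $\nu=1$ the components $h$ and $-h$ contribute equally. It is also $p$-integral for the shadow $G$, by \eqref{eq:pair} and the assumed congruence. Hence $m(N-1)/24$, respectively $m(N+1)/12$, is $p$-integral. By (1), $m\Theta_N\in\Lambda_p$, and so $G\in\Lambda_p$.

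\subsection{Necessity}
Let $F$ be an integral lift of $\sum a_d\Theta_{N,d}$. The $\Theta_{N,d}$ are independent and have rational lifts, and the weakly holomorphic forms have a rational basis. So the $a_d$ are rational. The congruence modulo $24$ or $12$ follows from \eqref{eq:pair}, as $\{\theta_N,F\}\in2^\nu\Z$.

For the other conditions we use Lemma \ref{lem:valence}. A non-zero term of \eqref{eq:A} satisfies
\begin{equation}\label{eq:ord}
ab+(d'a+db)\alpha+N\alpha^2=N(\alpha+a/d)^2+|l|\,|\alpha+a/d|.
\end{equation}
Let $\ell>2N$ be prime. By \eqref{eq:V}, $V_\ell F$ is an integral lift of $\sum_{d\mid N}b_d\Theta_{N\ell,d}$, where
\[
b_d=a_d,\quad b_{d'}=(-1)^\nu a_d\quad(d<\sqrt N),\qquad b_{\sqrt N}=2a_{\sqrt N}.
\]
The last term occurs only if $\sqrt N\in\Dc$.

We claim that $\Bc:=\sum_{d\mid N}b_d\Ac_{N\ell,d}$ has integral coefficients. Otherwise, let $p$ divide its denominator $n$. The Jacobi form $n(\Bc+\phi_{V_\ell F})$ is congruent to $n\Bc\not\equiv0$ modulo $p$. By \eqref{eq:ord}, it has $\ord(\alpha)\ge N\ell\operatorname{dist}(\alpha,\frac1N\Z)^2$. The integral of this bound is $\frac{\ell}{12N}>\frac16$, contrary to Lemma \ref{lem:valence}.

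For large $b$, the monomial $q^b\zeta^{\ell d'+db}$ occurs in $\Ac_{N\ell,d}$ with coefficient $\pm((db-\ell d')/e)^{k-1}$. Apart from that, it can occur only in the $\Ac_{N\ell,d_1}$ with $d\mid d_1$. Since $d/e$ and $\ell d'/e$ are coprime, descending induction on $d$ shows that all $b_d$ are integers.

Finally, consider $\psi:=2(\phi_F+\sum a_d\Ac_{N,d})$ modulo $2$. If $\nu=0$ and $a_{\sqrt N}\notin\Z$, then $\psi\equiv\Ac_1(\sqrt Nz)$. By \eqref{eq:ord}, the integral of its order function is $\frac1{12}+\frac14>\frac16$, which is impossible. So all $a_d$ are integers.

If $\nu=1$, put $s_e:=\sum_{e_d=e}a_d$, and let $X\subset\Q$ be the set on which $\sum_es_e\mathbf 1_{\frac1e\Z}$ is odd. Suppose that some $s_e$ is odd. Then $X\ne\emptyset$, and \eqref{eq:half} gives $\ord(\alpha)=N\operatorname{dist}(\alpha,X)^2$. Let $E^2$ be the largest square dividing $N$. Then $X\subset\frac1E\Z$, and the inclusion is strict if $E^2=N$, because every $e_d$ is less than $\sqrt N$. In either case the integral exceeds $\frac1{12}$, contrary to Lemma \ref{lem:valence}. This completes the proof of Theorem \ref{thm:class}. \qed

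\begin{rmk}\label{rmk:sharp}
By \eqref{eq:pair}, a lift of $\Theta_2$ with $\nu=1$ pairs non-trivially with $\theta_2$, which has order $\frac18$. A lift of $\Theta_6$ with $\nu=0$ pairs to $\frac{7-5}{12}$ with $\theta_6-W_2\theta_6$, which has order $\frac1{24}$. So neither exponent in Theorem \ref{thm:poles}(1) can be improved, even over $\C$.
\end{rmk}

\section{Proof of Theorem \ref{thm:poles} and the corollaries}\label{sec:poles}

Let $\Vc$ be the group of integral Laurent series $F$ with the exponents and symmetry of forms in $M^!_{3/2-\nu}(\bar\rho_N)$. Let $\Jc\subset\Vc$ consist of the modular ones, and $\Vc_\beta\subset\Vc$ of those which are $O(q^{-\beta})$.

\begin{lemma}\label{lem:dual}
The group $\Vc/(\Jc+\Vc_{-1})$ is free of finite rank. For $\beta\ge0$, every homomorphism $\Vc/(\Jc+\Vc_\beta)\to\Q/\Z$ has the form $\{g,\cdot\}$ for some $g\in M^!_{\nu+1/2}(\rho_N)$ with rational coefficients.
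\end{lemma}

\begin{proof}
The Jacobi Eisenstein series $E_{4,1}=1+O(q)$ is integral. Consider the forms $\sigma^{2i}E_{4,1}^{N-i}$ if $\nu=0$, and $\sigma(2z)\sigma^{2i}E_{4,1}^{N-2-i}$ if $\nu=1$, with non-negative exponents. Their $q^0$-terms are unitriangular in the powers of $\zeta$, so they give a basis of $\Vc$ over $\Z((q))$. Multiplying by monomials in $E_4$, $E_6$ and $\eta^{\pm24}$, we obtain a basis that lies in $\Jc$. Since $\Z((q))=\Z[j]+q\Z[[q]]$, the quotient is finitely generated.

By Lemma \ref{lem:valence}, an element of $\Jc$ which is $O(q)$ modulo $p$ is divisible by $p$. So the quotient is torsion-free, and $\Jc\cap\Vc_{-1}=0$. A homomorphism to $\Q/\Z$ therefore lifts to $\Vc/(\Jc+\Vc_{-1})\to\Q$. The latter is given by a formal series $g$ orthogonal to $\Jc$, and $g$ is modular by Serre duality.
\end{proof}

\begin{lemma}\label{lem:two}
In Lemma \ref{lem:dual}, the homomorphism is zero if $2g$ has integral coefficients.
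\end{lemma}

\begin{proof}
Pairing the components $h$ and $-h$, we see that $\{g,F\}\in\Z$ whenever $F_0$ and $F_N$ are even. For $\nu=1$ they vanish. For $\nu=0$ we show that they can be made even modulo $\Jc+\Vc_0$.

The series $F_0$ and $F_N$ are the constant terms in $\zeta$ of the even functions $\phi_F(z)$ and $q^{N/4}\zeta^N\phi_F(z+\tau/2)$. So modulo $2$ they are multiplicative in $\phi_F$. For $\sigma^2$ they are congruent to $0$ and $q^{-1/4}+\cdots$, and for $\phi_4$ the second is congruent to $1+\cdots$. Let $i\equiv N\pmod4$ with $1\le i\le4$. Then $E_{2i+2}\sigma^{2i}\phi_4^{(N-i)/4}$ gives an element of $\Jc$ with $F_0\equiv0$ and $F_N\equiv q^{-i/4}+\cdots$.

A Jacobi theta series of index $N$ for the $E_8$ lattice, multiplied by $E_4E_6/\eta^{24}$, gives an element of $\Jc$ with $F_0=q^{-1}+\cdots$. Its multiples by $\Z[j]$ remove the poles of any given $F_0$. The multiples of the first form then remove the poles of $F_N$ modulo $2$. Subtracting an element of $\Vc_0$ finishes the proof.
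\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Let $F$ be an integral lift of $G$. We have to show that $F\in\Jc+\Vc_\beta$, or equivalently that $\{g,F\}\in\Z$ for every $g$ as in Lemma \ref{lem:dual}. As $\{g,\Vc_\beta\}\subset\Z$, the coefficients of $2g$ of exponent $\le\beta$ are integers.

In (1) we have $\beta=(2\nu+1)/24$. Then $2g$ is integral by Proposition \ref{prop:sturm}, and Lemma \ref{lem:two} applies.

In (2), let $F'=O(q^{-\beta})$ be a complex lift. Suppose that a prime $p$ divides the denominator $m$ of $2g$. Then $2mg$ reduces to an element of $\Mc_N$. By Proposition \ref{prop:SS} and Lemma \ref{lem:theta}, it is congruent to an integral combination $\theta$ of theta functions which has no term of exponent $\le\beta$. We have $\{\theta,F\}=\{\theta,F'\}=0$. So replacing $g$ by $g-\theta/(2m)$ lowers $m$ and leaves $\{g,F\}$ unchanged. After finitely many steps $2g$ is integral, and Lemma \ref{lem:two} applies again.
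\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JJ}]
Let $N=2n$, and let a superscript $-$ denote the part on which $W_2=-1$. By \cite[Theorem 4.1]{JJ}, the shadow multiplied by $24/\gcd(24,n-1)$ has a lift $F\in\Vc^-$. Let $\beta$ be the smallest pole order over $\C$. We have to show that $F\in\Jc^-+\Vc_\beta^-$.

Since $\Jc\cap\Vc_{-1}=0$, the group $\Vc^-/(\Jc^-+\Vc_{-1}^-)$ embeds into $\Vc/(\Jc+\Vc_{-1})$. So every homomorphism $\Vc^-/(\Jc^-+\Vc_\beta^-)\to\Q/\Z$ is $\{g,\cdot\}$ for a rational form $g$, and we may take $W_2g=-g$. Such series are supported on free orbits of $\{\pm1,\pm W_2\}$. Hence $4g$ is integral up to exponent $\beta$, and the homomorphism vanishes if $4g$ is integral.

We now argue as in (2), with $4g$ in place of $2g$. We only need to check that $\theta$ can be chosen with $W_2\theta=-\theta$. The involution $W_2$ permutes the $\theta_N^{(d)}$ and preserves $e_d$. It can fix only the one with $d=\sqrt n$, which is the only one with $e_d=\sqrt n$. So in Lemma \ref{lem:theta} the coefficient of that function is divisible by $p$, and the coefficients in each two-element orbit are opposite modulo $p$. Choose opposite representatives.
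\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
With $w=\tau/4$, put
\[
L:=\frac{\sigma(w+z)\sigma(w-z)}{\sigma(w)^2},\qquad L':=\frac{\sigma(w+z)^2\sigma(2w-z)}{\sigma(w)^2\sigma(2w)}.
\]
Let $\psi:=L^{N+1}/\sigma^2$ if $\nu=0$, and $\psi:=L^{N-1}L'/\sigma$ if $\nu=1$. This is a Jacobi form of weight $k$ and index $N$ on $\Gamma(4)$, with integral coefficients and with the same principal parts as $\Ac_N$. Write $\psi-\Ac_N=\phi_F$.

As in Proposition \ref{prop:AL}, $F_h(4N\tau)$ is mock modular on $\Gamma_1(16N^2)$, with shadow $(8\pi)^{\nu-1}\sum_{n\equiv h\,(2N)}n^\nu q^{n^2}$. By \eqref{eq:half} it is integral unless $\nu=1$ and $h=0$, in which case the shadow vanishes. Sum the remaining components with the weights $\varphi(h)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo98} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
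\bibitem{Bo99} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999); correction, ibid. 105 (2000).
\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010).
\bibitem{BS} J. H. Bruinier and M. Schwagenscheidt, \emph{Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products}, J. Algebra 478 (2017).
\bibitem{CD} M. C. N. Cheng and J. F. R. Duncan, \emph{Optimal mock Jacobi theta functions}, arXiv:1605.04480.
\bibitem{DMZ} A. Dabholkar, S. Murthy and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
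\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem{Gr} V. Gritsenko, \emph{Elliptic genus of Calabi--Yau manifolds and Jacobi and Siegel modular forms}, St. Petersburg Math. J. 11 (2000).
\bibitem{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}, arXiv:1907.00188.
\bibitem{JJ} S. Jin and S. Jo, \emph{Harmonic Maass lifts of $k$-ranks: denominators and Rademacher formulas}, arXiv:2612.49963.
\bibitem{LS} Y. Li and M. Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, arXiv:2101.05583.
\bibitem{McG} W. J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003).
\bibitem{RW} O. K. Richter and M. Westerholt-Raum, \emph{Sturm bounds for Siegel modular forms}, arXiv:1501.07733.
\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, Lecture Notes in Math. 627, Springer, 1977.
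\bibitem{Str} F. Str\"omberg, \emph{Weil representations associated with finite quadratic modules}, Math. Z. 275 (2013).
\bibitem{St} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240, Springer, 1987.
\bibitem{Wa} W. Wang, \emph{A classification of simple congruences for modular and mock modular forms of weights $1/2$ and $3/2$}, arXiv:2612.08983.
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht, 2002.
\end{thebibliography}
\end{document}
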